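\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\D{{\mathcal D}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial_\theta}
\def\Re{\mathop{\rm Re}}
\parskip=\medskipamount

\begin{document}

\title{Finsler geodesic extensions of nonholonomic systems with two degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the trajectories of a nonholonomic system are, after a change of time, geodesics of a Finsler metric on the full configuration space. For real-analytic systems with two degrees of freedom we show that this is always so, locally and at fixed energy, for any number of constraints and any potential and gyroscopic forces. No symmetry or invariant measure is needed. For smooth systems it remains true when the constraint is a contact structure, and when the motion is reversible. It is false for smooth systems in general: we construct a counterexample with a Martinet constraint. In the analytic and reversible cases we also find one regular Lagrangian for a whole range of energies.
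\end{abstract}

\section{Introduction}

A wheel that may not slip, or a blade that may not move sideways, restricts the velocities of a mechanical system without restricting its positions. Motion under such nonholonomic constraints is governed by the Lagrange-d'Alembert principle \cite{Bloch}. Its solutions, the nonholonomic trajectories, are in general not extremals of the Lagrangian from which they are derived.

The Hamiltonization problem asks whether they are extremals of some other Lagrangian, possibly after a change of time. One line of work starts from Chaplygin's reducing multiplier theorem \cite{Chap}, which needs a symmetry group and an invariant measure (see \cite{GM} for a modern account). A second line stays on the full configuration space and uses the inverse problem of the calculus of variations \cite{BFM,BFD}; see also \cite{PMM} for a related inverse problem. To it belong the geodesic extensions of Belrhazi and Mestdag \cite{BM1,BM2}. These are Riemannian metrics that have the trajectories of a purely kinetic system among their geodesics, and they exist when certain overdetermined equations can be solved. The metrics of \cite{AMM} exist for every kinetic system, but they depend on the initial point of the trajectory.

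This paper follows the second line, with Finsler metrics in the place of Riemannian ones. We prove that a system with two degrees of freedom has a local Finsler extension if it is real-analytic (Proposition~\ref{analytic}), or if it is smooth and its constraint is a contact structure (Proposition~\ref{contact}). Short arcs of its trajectories then minimize length among all curves, including those that violate the constraints. We also prove that the statement fails for a smooth system at the simplest degeneration of a contact structure (Proposition~\ref{counter}). These three results are the main ones. The restriction to two degrees of freedom is needed: from three on, generic systems of paths are not variational even without constraints \cite{Douglas,KM}.

The closest earlier results concern unconstrained paths on a surface. Darboux \cite{Darboux} found Lagrangians on a narrow cone of directions. \'Alvarez Paiva and Berck \cite{AB} used a Crofton formula to obtain Finsler metrics for reversible paths, and asked about irreversible ones. Proposition~\ref{analytic} contains the analytic case of their question. Our concern, however, is with constrained systems. Without symmetry these do not reduce to a surface, and the integral equation that governs the problem is no longer elliptic.

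In Section~\ref{sec2} we introduce circle systems, which include nonholonomic systems with two degrees of freedom at fixed energy. In Section~\ref{sec3} we reduce the problem to a condition on periods, which holds by parity for reversible systems. In Section~\ref{sec4} we solve the period condition for analytic systems, first on a small contour of complex directions and then on the real ones. In Section~\ref{sec5} we solve it for smooth contact constraints, with the help of a nonlocal subelliptic operator. Section~\ref{sec6} contains the counterexample, and Section~\ref{sec7} a single Lagrangian for a range of energies. Examples and a discussion of the limitations close the paper.

\section{Nonholonomic systems, circle systems and Finsler metrics}\label{sec2}

Let $Q$ be an $n$-dimensional manifold and $\mathbb SQ$ its bundle of oriented directions. Smooth means $C^\infty$, and $C$ denotes constants that may change from line to line.

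\begin{defi}
A circle system $(N,X)$ on $Q$ is a subbundle $N\subset\mathbb SQ$ whose fibres $N_q$ are embedded circles, together with a vector field $X$ on $N$ whose projection to $Q$ at $[v]\in N$ is a positive multiple of $v$. Its trajectories are the base integral curves of $X$. It is reversible if each trajectory, traversed backwards, is again one up to parametrization.
\end{defi}

The main example comes from a distribution $\D$ of rank two and a Lagrangian
\begin{equation}\label{lag}
L(v)=\tfrac12g(v,v)+A(v)-V(q),
\end{equation}
with $g$ a Riemannian metric and $A$ a 1-form. The Lagrange-d'Alembert equations conserve the energy $\frac12g+V$. Over $\{V<E\}$, its level set of value $E$ in $\D$ can be identified with the bundle of directions of $\D$. This gives a circle system, which is reversible if $A=0$.

A Finsler metric is a positive, positively homogeneous function $F$ of degree one, smooth on all nonzero vectors, such that $F^2$ has positive-definite Hessian in the velocities.

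\begin{defi}
A Finsler extension of a circle system on an open set $U\subset Q$ is a Finsler metric on $U$ for which every trajectory in $U$ is a geodesic, up to an orientation-preserving reparametrization.
\end{defi}

We denote by $\alpha_F$ the restriction to $N$ of the Hilbert form $\la\partial F/\partial v,dq\ra$. The next criterion is of a familiar type \cite{BFD,CMS2}.

\begin{lem}\label{hilbert}
$F$ is a Finsler extension if and only if $i_Xd\alpha_F=0$.
\end{lem}

\begin{proof}
Put $p=\partial F/\partial v$ and let $v$ be the projection of $X$. By homogeneity, $\la v,dp\ra=\la\partial F/\partial q,dq\ra$. Hence $i_Xd\alpha_F=\la X(p)-\partial F/\partial q,dq\ra$. The $dq^i$ are independent on $N$, and their coefficients are the Euler-Lagrange expressions of $F$.
\end{proof}

We call a 1-form $\omega$ on $N$ \emph{invariant} if $\omega(X)=0$ and $i_Xd\omega=0$. Its \emph{period} is the function $q\mapsto\oint_{N_q}\omega$. Neither notion changes when $X$ is rescaled.

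\section{A period condition}\label{sec3}

Fix coordinates centred at a point $q_0$, with Euclidean product $\la\cdot,\cdot\ra$. Represent the points of $N_q$ by unit vectors $v(q,\theta)$, with $\theta\in\R/2\pi\mathbb Z$ proportional to arc length. Rescale $X$ so that its projection is $v$, and put $e(\theta)=v(0,\theta)$. Then $e'\neq0$ and $\la e,e'\ra=0$.

\begin{lem}\label{straight}
Near $q=0$ one can change $\theta$, leaving it unchanged at $q=0$, so that $X\theta=0$. Then $X$ is a family of vector fields $X_\theta$ on $Q$. Following $X_\theta$ from $q$ for a time $\mathsf t(q,\theta)=O(|q|)$ leads to a point $I_\theta(q)\in e(\theta)^\perp$, and
\[
X_\theta I_\theta=0,\qquad I_\theta(q)=q-\la q,e(\theta)\ra e(\theta)+O(|q|^2).
\]
These objects are analytic if the system is. If the system is reversible, then $e(\theta+\pi)=-e(\theta)$ and $I_{\theta+\pi}=I_\theta$.
\end{lem}

\begin{proof}
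The function $\la q,e(\theta)\ra$ has $X$-derivative $1$ along $N_0$. By the implicit function theorem, the flow of $X$ takes $(q,\theta)$ to a point $(I,\Theta)$ of its zero set in a unique small time $\mathsf t=-\la q,e\ra+O(|q|^2)$. Both $I$ and $\Theta$ are first integrals, and $\Theta(0,\theta)=\theta$. We take $\Theta$ as the new angle.

In the reversible case, $v\mapsto-v$ is an isometric involution of $N_q$ without fixed points, so it is $\theta\mapsto\theta+\pi$. It sends $X$ to $-X$ and preserves the zero set. This gives the last statement.
\end{proof}

We call a function $w$ on $N$ a \emph{normalized first integral} if $Xw=0$ and $w=\la e'(\theta),q\ra+O(|q|^2)$. One such function is
\[
w^0(q,\theta)=\la e'(\theta),I_\theta(q)\ra .
\]
The only difficulty is that its integral over $\theta$ need not vanish. For surfaces, a condition of this kind is discussed in \cite{CMS1}.

\begin{prop}\label{period}
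There is an $\epsilon_0>0$, depending only on the curve $e$, with the following property. Let $w$ be a normalized first integral and $\omega$ an invariant 1-form with period $\int_0^{2\pi}w\,d\theta$ near $q=0$. If the derivatives of order at most two of $\omega$ are smaller than $\epsilon_0$ on $N_0$, then there is a Finsler extension $F$ near $q=0$. If $\omega=0$, then $F(0,\cdot)$ is the Euclidean norm.
\end{prop}

\begin{proof}
The form $w\,d\theta-\omega$ is invariant and has zero period. Therefore
\[
S=\la e(0),q\ra+\int_0^\theta\big(w-\omega(\pt)\big)\,d\theta
\]
is a function on $N$. The form $\alpha=dS-w\,d\theta+\omega$ is semi-basic, say $\alpha=\la p(q,\theta),dq\ra$, and $i_Xd\alpha=0$. Evaluating this on $\pt$ gives $\la\pt p,v\ra=0$. The difference $p(0,\cdot)-e$ vanishes if $\omega=0$, and is $O(\epsilon_0)$ in $C^2$ in general.

For $u/|u|$ close to $N_0$ and $q$ small, let $\vartheta(q,u)$ be the angle of the point of $N_q$ nearest to $u/|u|$. Let $\chi(u)$ be a cut-off of degree zero, supported in this region and equal to $1$ near $N_0$. Put
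\[
F(q,u)=|u|+\chi(u)\,\big\la(p-v)(q,\vartheta(q,u)),u\big\ra .
\]
For small $\epsilon_0$, $F(0,\cdot)$ is $C^2$-close to $|u|$ on the unit sphere. So $F$ is a Finsler metric near $q=0$. At $u=v(q,\theta)$,
\[
\frac{\partial F}{\partial u}=v+(p-v)+\la\pt(p-v),v\ra\frac{\partial\vartheta}{\partial u}=p .
\]
Hence $\alpha_F=\alpha$, and Lemma~\ref{hilbert} applies.
\end{proof}

The reversible case is now settled by the symmetry that also underlies the Crofton construction of \cite{AB}.

\begin{prop}\label{rev}
A smooth reversible circle system has a Finsler extension near every point.
\end{prop}

\begin{proof}
By Lemma~\ref{straight}, $w^0$ changes sign under $\theta\mapsto\theta+\pi$. Apply Proposition~\ref{period} with $w=w^0$ and $\omega=0$.
\end{proof}

\section{Analytic systems}\label{sec4}

We need first integrals with a prescribed average over the fibres. For simple Riemannian metrics such integrals were constructed in \cite{PU} by elliptic theory, which is not available here. Instead we work near a single direction. That one direction can suffice for analytic data is familiar from the support theorems of \cite{BQ}.

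Let the system be analytic, and let $\Delta_r\subset\mathbb C^n$ be the polydisc of radius $r$. Choose $r_0,\sigma>0$ such that $X_\theta$, $\mathsf t$ and $I_\theta$ are holomorphic and bounded for $q\in\Delta_{r_0}$ and $|{\rm Im}\,\theta|\le\sigma$. Let ${\mathcal B}_r$ be the Banach space of bounded holomorphic functions on $\Delta_r$ that are $O(|q|^2)$, with the supremum norm.

\begin{lem}\label{residue}
Let $r\le r_0$. There are $\rho\in(0,\sigma/2]$, $\delta>0$ and a linear map that assigns to $f\in{\mathcal B}_r$ a function $W(q,\theta)$, holomorphic near $\Delta_\delta\times\{|\theta|=\rho\}$, such that on this set
\[
X_\theta W=0,\qquad W=O(|q|^2),\qquad |W|\le C\|f\|,\qquad \frac1{2\pi i}\oint_{|\theta|=\rho}W\,d\theta=f .
\]
\end{lem}

\begin{proof}
Use the coordinates $t=-\mathsf t(q,0)$, $s=\la e'(0),I_0(q)\ra$ and the $n-2$ remaining components $z$ of $I_0(q)\in e(0)^\perp$. Put $y=(t,z)$. Then $X_0=\partial_t$, and $X_\theta s=\theta\,c(q,\theta)$ with $c(0,0)=|e'(0)|^2\neq0$. Hence
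\[
Y_\theta:=c^{-1}X_\theta=\theta\,\partial_s+\sum_{i\ge0}\theta^iL_i ,
\]
where the vector fields $L_i$ involve only derivatives in $y$. Fix $\rho\le\sigma/2$ and a polydisc $\{|s|<a,\ |y|<2a\}$ inside $\Delta_r$ such that, there and for $|\theta|<3\rho$, $Y_\theta$ is holomorphic and bounded and $Y_\theta t$ stays away from zero. The coefficients of $L_i$ are then bounded by $C(3\rho)^{-i}$.

We look for $W^-=\sum_{j\ge0}w_j\theta^{-j-1}$, with $w_0=f$, such that $Y_\theta W^-$ contains no negative powers of $\theta$. This means that $\partial_sw_{j+1}+\sum_iL_iw_{j+i}=0$ for $j\ge0$. It is enough to solve ${\bf w}={\bf f}+{\mathcal T}{\bf w}$, where ${\bf f}=(f,0,0,\dots)$ and
\[
({\mathcal T}{\bf w})_0=0,\qquad ({\mathcal T}{\bf w})_{j+1}=-\int_0^s\sum_iL_iw_{j+i}\,ds .
\]
We use the usual Cauchy-Kovalevskaya iteration. Put
\[
\|{\bf w}(s)\|_b=\sum_j(\rho/2)^{-j}\sup_{|y|<b}|w_j(s,y)| .
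\]
For $b'<b\le2a$, Cauchy's inequalities give
\[
\|{\mathcal T}{\bf w}(s)\|_{b'}\le\frac C{b-b'}\int_0^s\|{\bf w}(s')\|_b\,|ds'| ,
\]
with the integral along a ray. After $m$ steps of size $a/m$,
\[
\|{\mathcal T}^m{\bf f}(s)\|_a\le\frac{(Cm|s|/a)^m}{m!}\|f\|\le(3C|s|/a)^m\|f\| .
\]
So ${\bf w}=\sum_m{\mathcal T}^m{\bf f}$ converges for small $|s|$, and $W^-$ is holomorphic and bounded by $C\|f\|$ for $|\theta|>\rho/2$.

By construction, $h=Y_\theta W^-$ extends holomorphically to the disc $|\theta|<3\rho$. On a smaller polydisc in $q$ it is bounded by $C\|f\|$ for $|\theta|\le2\rho$. Since $Y_\theta$ is transverse to $t=0$, we can solve
\[
Y_\theta W^+=-h,\qquad W^+|_{t=0}=0
\]
by integration along its flow. The solution is holomorphic and bounded by $C\|f\|$ for $|\theta|<2\rho$ and small $q$. Now $W=W^-+W^+$ is a first integral with the required contour integral. In each step one derivative in $q$ is followed by one integration, so $W=O(|q|^2)$.
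\end{proof}

Next we move from the small complex contour to the circle of real directions.

\begin{prop}\label{average}
For every real-analytic germ $u=O(|q|^2)$ there is a real-analytic function $\tilde w$ near $N_0$ with $X_\theta\tilde w=0$, $\tilde w=O(|q|^2)$ and $\int_0^{2\pi}\tilde w\,d\theta=u$.
\end{prop}

\begin{proof}
Choose $r\le r_0$ with $u\in{\mathcal B}_r$. For $f\in{\mathcal B}_r$, expand the function of Lemma~\ref{residue} as $W=\sum_{|\beta|\ge2}W_\beta(\theta)q^\beta$. Then $|W_\beta|\le C\delta^{-|\beta|}\|f\|$ on $|\theta|=\rho$. Because $W$ is constant along the arc from $q$ to $I_\theta(q)$, we have, for $q$ near $0$,
\begin{equation}\label{expand}
f(q)=\sum_\beta\frac1{2\pi i}\oint W_\beta(\theta)\,I_\theta(q)^\beta\,d\theta .
\end{equation}
Let $b$ be a bound for the components of $I$. The $k$-th Fourier coefficient of $\theta\mapsto I_\theta(q)^\beta$ is at most $b^{|\beta|}e^{-\sigma|k|}$ on $\Delta_{r_0}$. For an integer $M$, write $I^\beta=\ell_\beta+h_\beta$, where $\ell_\beta$ consists of the modes with $|k|\le M|\beta|$. On the contour, $|h_\beta|\le Cb^{|\beta|}e^{-\sigma M|\beta|/2}$. Therefore
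\[
{\mathcal K}f=\sum_\beta\frac1{2\pi i}\oint W_\beta h_\beta\,d\theta
\quad\mbox{satisfies}\quad
\|{\mathcal K}f\|\le C\|f\|\sum_{|\beta|\ge2}\big(be^{-\sigma M/2}/\delta\big)^{|\beta|}.
\]
This estimate holds on the whole of $\Delta_r$. We fix $M$ so large that ${\mathcal K}$ maps ${\mathcal B}_r$ to itself with norm at most $\frac12$.

The low modes can be represented on the real circle. The trigonometric polynomials
\[
\phi_\beta(\theta)=\frac1{2\pi}\sum_{|k|\le M|\beta|}e^{-ik\theta}\,\frac1{2\pi i}\oint W_\beta(\theta')e^{ik\theta'}d\theta'
\]
satisfy $\int_0^{2\pi}\phi_\beta I^\beta d\theta=\frac1{2\pi i}\oint W_\beta\ell_\beta\,d\theta$. They are bounded by $C^{|\beta|}\|f\|$ for $|{\rm Im}\,\theta|\le\sigma$. As $I=O(|q|)$, the series ${\mathcal P}f=\sum_\beta\phi_\beta I^\beta$ converges for small $q$ to an analytic first integral that is $O(|q|^2)$. Equation (\ref{expand}) now reads
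\[
\int_0^{2\pi}{\mathcal P}f\,d\theta=f-{\mathcal K}f\qquad\mbox{near $q=0$}.
\]
Take $f=(1-{\mathcal K})^{-1}u$ and $\tilde w=\Re{\mathcal P}f$.
\end{proof}

\begin{prop}\label{analytic}
A real-analytic circle system, on a manifold of any dimension, has a Finsler extension near every point $q_0$. It can be chosen to agree at $q_0$ with any given Euclidean norm.
\end{prop}

\begin{proof}
Choose coordinates that are orthonormal at $q_0$ for the given norm. Since $\int e'\,d\theta=0$, the function $u=\int w^0d\theta$ is $O(|q|^2)$. With $\tilde w$ from Proposition~\ref{average}, apply Proposition~\ref{period} to $w=w^0-\tilde w$ and $\omega=0$.
\end{proof}

\section{Smooth systems with a contact constraint}\label{sec5}

Now let $n=3$, let $N$ be the bundle of directions of a contact distribution $\D$, and let $X$ be smooth. By Darboux's theorem, $\D$ is locally spanned by the left-invariant vector fields $X_1=\partial_x-\frac y2\partial_z$ and $X_2=\partial_y+\frac x2\partial_z$ of the Heisenberg group. Put $Z=[X_1,X_2]=\partial_z$ and
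\[
R=\cos\theta\,X_1+\sin\theta\,X_2,\qquad H=-\sin\theta\,X_1+\cos\theta\,X_2 .
\]
Here $\theta$ is the geometric angle, not that of Lemma~\ref{straight}. After rescaling, $X=R+\lambda(q,\theta)\pt$. We cut off $\lambda$ away from the origin and regard the system as defined on a compact quotient $\bar Q$ of the Heisenberg group. Let $\varphi_t$ be its flow and $\gamma_t:N\to\bar Q$ the projection of $\varphi_t$.

Write
\[
J_t=(\varphi_t)_*\pt=a\,\pt+bH+cZ+d\,X .
\]
From $\partial_tJ_t=-[X,J_t]$, $[\pt,R]=H$, $[\pt,H]=-R$ and $[R,H]=Z$ we get
\[
a=1+O(t),\qquad b=t+O(t^2),\qquad c=-\tfrac12t^2+O(t^3).
\]
Fix $T$ so small that, for $|t|\le2T$, $b/t>0$ and the smooth function $\mathsf s=c/b$ has $\partial_t\mathsf s<0$. This monotonicity comes from the contact condition. For small $T$ we can choose balls $B\Subset B'$ about the origin such that $\gamma_{\pm T}(B\times S^1)$ does not meet $\overline{B'}$.

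For a function $G$ on $[-T,T]\times N$ supported over $B'$, put
\[
\I G(q)=\int_{-T}^T\int_0^{2\pi}G\big(t,\varphi_t(q,\theta)\big)\,d\theta\,dt,\qquad q\in B .
\]
Integration by parts in $\theta$ and in $t$ gives
\begin{equation}\label{parts}
\I(J_tG)=0,\qquad \I(XG)=-\I(\partial_tG).
\end{equation}
Given $\beta_0,\beta_1\in C_c^\infty(B'\times S^1)$, let $\beta$ be the 1-form with $\beta(\pt)=\beta_0$, $\beta(H)=\beta_1$ and $\beta(Z)=\beta(X)=0$. Over $B$,
\begin{equation}\label{form}
\omega=\int_{-T}^T\varphi_t^*\beta\,dt\quad\mbox{is invariant and has period}\quad\I(a\beta_0+b\beta_1).
\end{equation}

We use the standard calculus of classical pseudodifferential operators \cite{Taylor}. A \emph{family of order $m$} is a family $P(t,\theta)$ of such operators of order $m$ on $\bar Q$, smooth in $(t,\theta)$, with all $Pf$ supported in a fixed compact subset of $B'$. We view $Pf$ as a function on $[-T,T]\times N$. Since the $\varphi_t$ are diffeomorphisms, $f\mapsto\I(Pf)$ is bounded from $H^{k+m}(\bar Q)$ to $H^k(B)$ for all integers $k\ge0$.

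The first lemma says that, up to lower order, the two weights $a$ and $b$ in (\ref{form}) can replace any others.

\begin{lem}\label{division}
For every family $P$ of order $m$ there are families $B_0,B_1$ of order $m$, independent of $t$, and a family $P'$ of order $m-1$, such that
\[
\I(Pf)=\I(aB_0f+bB_1f)+\I(P'f).
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the principal symbol of $P$. On covectors $\xi$, use the linear coordinates $r=\xi(R)$, $h=\xi(H)$ and $\zeta=\xi(Z)$. Choose a cut-off $\psi(r,h,\zeta)$ of degree zero that vanishes near the axis $h=\zeta=0$ and equals $1$ near the plane $r=0$. Then $(1-\psi)\sigma$ is divisible by $r$.

With $\sigma_0=\psi\sigma|_{t=0}$ we have $\psi\sigma=a\sigma_0+b\varrho$ for a smooth $\varrho$. Use $\mathsf s$ as a variable instead of $t$. Extend $\varrho$ to a compactly supported function of $\mathsf s\in\R$, keeping its homogeneity and its support in $(q,\xi)$. Put $\sigma_1=\varrho|_{\mathsf s=-h/\zeta}$, with $\sigma_1=0$ for $\zeta=0$. This is smooth, because $\varrho$ vanishes for large $|\mathsf s|$ and near $h=\zeta=0$. Away from that axis, the zeros of $h+\mathsf s\zeta$ are simple, and $\varrho-\sigma_1$ vanishes on them. So $\varrho-\sigma_1$ is divisible by $h+\mathsf s\zeta$. Altogether,
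\[
\sigma=a\sigma_0+b\sigma_1+(bh+c\zeta+d\,r)\sigma_2+r\sigma_3,
\]
with $\sigma_2$ and $\sigma_3$ of degree $m-1$.

The derivative $\pt$ does not raise the order of a family. Hence we can write
\[
Pf=aB_0f+bB_1f+J_t(B_2f)+X(B_3f)+P''f,
\]
with $B_2$, $B_3$ and $P''$ of order $m-1$. By (\ref{parts}), we may take $P'=P''-\partial_tB_3$.
\end{proof}

We now find an invertible operator of the form $\I(P\,\cdot)$. Let $\chi(t)=\chi_0(t/T_0)$, where $\chi_0$ is even, nonincreasing in $|t|$, equal to $1$ near $0$ and supported in $(-1,1)$. The number $\mathsf m=-2\pi\int\chi'(t)\,dt/t$ is a positive multiple of $1/T_0$. Put
\[
\A_\delta f=\mathsf m f+\int_{|t|>\delta}\int_0^{2\pi}\frac{\chi(t)}{t^2}\,(f-f\circ\gamma_t)\,d\theta\,dt,\qquad\A=\lim_{\delta\to0}\A_\delta .
\]
For a function $f$ on $\bar Q$ we have $J_tf=tHf+O(t^2)$, and so $J_t^2f=-tXf+O(t^2)$. Therefore
\[
P_0f=-\chi(t)\,\frac{J_t^2f+tXf}{t^2}-\frac{\chi'(t)}t\,f
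\]
is a second-order differential operator whose coefficients are smooth, also at $t=0$. For each $t\ne0$, the term $J_t^2f$ has zero integral over $\theta$. Integrating the term with $Xf$ by parts in $t$, we find
\begin{equation}\label{AP}
\A f=\I(P_0f)\qquad\mbox{on $B$}.
\end{equation}
Here $T_0$ is so small that $P_0$ can be cut off inside $B'$ without changing the integral.

Let $\|f\|_k^2=\sum_D\|Df\|^2_{L^2}$, where $D$ runs over the products of at most $k$ of the fields $X_1,X_2,Z$.

\begin{lem}\label{inverse}
If $T_0$ is small, then $\A$ is bijective on $C^\infty(\bar Q)$, and $\|\A^{-1}h\|_k\le C_k\|h\|_k$ for all $k\ge0$.
\end{lem}

\begin{proof}
We use an energy argument of the usual subelliptic kind. Put
\[
\E_\delta(f)=\int_{|t|>\delta}\frac{\chi(t)}{t^2}\,\|f-f\circ\gamma_t\|^2_{L^2(N)}\,dt,\qquad \E_{\delta,k}(f)=\sum_D\E_\delta(Df).
\]
We have $2\Re\big((f-f\circ\gamma_t)\bar f\big)=|f-f\circ\gamma_t|^2+|f|^2-|f\circ\gamma_t|^2$. After the change of variables $\varphi_t$, the integral over $N$ of the last two terms is a term linear in $t$ plus $O(t^2)\|f\|_0^2$. The linear term drops out, since $\chi$ is even. For small $T_0$, which we now fix, it follows that
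\begin{equation}\label{zero}
\Re\la\A_\delta f,f\ra_0\ge\tfrac12\E_\delta(f)+\|f\|_0^2 .
\end{equation}

By the chain rule, $D(f\circ\gamma_t)=(Df)\circ\gamma_t+t\sum_{D'}c_{DD'}\,(D'f)\circ\gamma_t$, with smooth coefficients $c_{DD'}(t,q,\theta)$. So $[D,\A_\delta]f$ is a sum of terms
\[
\iint\frac\chi t\,c_{DD'}\big((D'f)\circ\gamma_t-D'f\big)\,d\theta\,dt+D'f\iint\frac\chi t\,c_{DD'}\,d\theta\,dt .
\]
The first has $L^2$-norm at most $C\E_\delta(D'f)^{1/2}$, by the Cauchy-Schwarz inequality. The second has norm at most $C\|f\|_k$, again because $\chi$ is even. With (\ref{zero}) this gives
\begin{equation}\label{high}
\Re\la\A_\delta f,f\ra_k\ge\tfrac14\E_{\delta,k}(f)-C_k\|f\|_k^2 .
\end{equation}

For small $\tau$, let ${\mathcal M}f$ be the average of $f\circ\gamma_t$ against a fixed smooth probability density in $(t/\tau,\theta)$, supported in $[1,2]\times[-1,1]$. Then ${\mathcal M}$ is bounded on $L^2$ uniformly in $\tau$, and $\|f-{\mathcal M}f\|_0^2\le C\tau\E_\delta(f)$ for $\delta<\tau$.

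We claim that ${\mathcal M}^2$ has a smooth kernel. Translate the starting point to the origin and dilate the Heisenberg group by $1/\tau$. As $\tau\to0$, the endpoint map of two successive arcs converges in $C^1$, uniformly in the starting point, to
\[
(v_1,v_2)\mapsto\big(v_1+v_2,\tfrac12v_1\wedge v_2\big),\qquad v_1,v_2\in\R^2 .
\]
This map is a submersion where $v_1+v_2\neq0$, which holds on the support of our density. The claim follows for all small $\tau$. Applied to each $Df$, these facts give
\[
\|f\|_k^2\le C\tau\,\E_{\delta,k}(f)+C_{k,\tau}\|f\|_0^2\qquad(\delta<\tau).
\]

Choose $\tau$ small, depending on $k$, and combine this with (\ref{zero}) and (\ref{high}). For some $\Lambda_k$ and all small $\delta$ we obtain
\[
\Re\big(\la\A_\delta f,f\ra_k+\Lambda_k\la\A_\delta f,f\ra_0\big)\ge\|f\|_k^2 .
\]
The operator $\A_\delta$ is bounded on $H^k$. By the Lax-Milgram lemma it is invertible there, with a bound for the inverse that does not depend on $\delta$. For smooth $h$, a sequence of the functions $\A_\delta^{-1}h$ therefore converges in every $H^k$ to a solution of $\A f=h$ with the stated bounds. The solution is unique by (\ref{zero}).
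\end{proof}

\begin{prop}\label{contact}
A smooth circle system on a three-dimensional manifold, whose admissible directions are those of a contact distribution, has a Finsler extension near every point.
\end{prop}

\begin{proof}
We first show that every smooth $u$ is, near the origin, the period of an invariant form. Apply Lemma~\ref{division} three times to (\ref{AP}), and use (\ref{form}). For smooth $f$ we obtain an invariant form $\omega_f$ with
\[
\A f=\oint\omega_f+\I(P'f)\quad\mbox{on $B$},\qquad\|\omega_f\|_{C^2}\le C\|f\|_6 ,
\]
where $P'$ has order $-1$. By Lemma~\ref{inverse}, $K=\I(P'\A^{-1}\,\cdot)$ extends to a bounded map from $H^k(\bar Q)$ to $H^{k+1}(B)$ for every $k\geq0$.

Let $\chi_1$ be a cut-off in $B$ that equals $1$ near the origin. As $H^1(B)\subset L^6(B)$, the norm of $\chi_1K$ on $L^2$ is at most $C\|\chi_1\|_{L^3}$. We fix $\chi_1$ so that this is below $\frac12$. Then $h=u+\chi_1Kh$ has a solution in $L^2$. By induction on $k$, it is smooth and $\|h\|_k\le C_k\|u\|_k$. Put $f=\A^{-1}h$ and $\omega=\Re\omega_f$. For real $u$,
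\begin{equation}\label{solve}
\oint\omega=u\quad\mbox{near the origin},\qquad\|\omega\|_{C^2}\le C\|u\|_6 .
\end{equation}

It remains to make the right-hand side small. Return to the angle of Lemma~\ref{straight}, with $e=(\cos\theta,\sin\theta,0)$. The functions $\la e'(\theta),q\ra^i$, for $\theta\in S^1$, span the homogeneous polynomials of degree $i$ in $x,y$. So each monomial in $x,y,z$ equals $\int\phi(\theta)\la e',q\ra^iz^j\,d\theta$ for a suitable smooth $\phi$. The integrand agrees to leading order with the first integral $\phi\,(w^0)^i\,(z\circ I_\theta)^j$.

Subtracting such integrals from $w^0$, in degrees $2$ to $5$ successively, we get a normalized first integral $w$ with $\int w\,d\theta=O(|q|^6)$. Let $u$ be this function, cut off at scale $r$. Then $\|u\|_6=O(r^{3/2})$. For small $r$, the form in (\ref{solve}) satisfies the hypotheses of Proposition~\ref{period}.
\end{proof}

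\section{A smooth system without a Finsler extension}\label{sec6}

Consider on $\R^3$ the system
\begin{equation}\label{martinet}
L=\tfrac12\big(\dot x^2+\dot y^2+(\dot z-3y^2\dot x)^2\big)+\mu(x,y,z)\,(\dot z-3y^2\dot x),\qquad\dot z=3y^2\dot x .
\end{equation}
The constraint is the Martinet distribution, which is contact except on the plane $y=0$. With $\lambda=-6y\mu$, the Lagrange-d'Alembert equations are $\ddot x=-\lambda\dot y$ and $\ddot y=\lambda\dot x$. At unit speed the circle system is
\[
X=\cos\theta\,(\partial_x+3y^2\partial_z)+\sin\theta\,\partial_y+\lambda\,\pt .
\]

\begin{prop}\label{counter}
There is a smooth function $\mu$, vanishing to infinite order at the origin, such that at no positive energy does the system (\ref{martinet}) have a Finsler extension on a neighbourhood of the origin.
\end{prop}

For $\mu=0$ the kinetic energy metric is itself an extension. The obstruction is therefore invisible in the Taylor series, as in Lewy's unsolvable equation \cite{Lewy}. It comes from a cancellation between three points on one trajectory. Cancellations of this kind are known for ray transforms with conjugate points \cite{MSU}.

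We first study a rescaled model. Let $f(y)=y^3-y$ and $X_1=\partial_x+f'(y)\partial_z$, and put
\[
X^0=\cos\theta\,X_1+\sin\theta\,\partial_y,\qquad H=-\sin\theta\,X_1+\cos\theta\,\partial_y .
\]
The flow $\varphi_t$ of $X^0$ preserves $dq\,d\theta$. We write $\varphi_{-t}(q,\theta)=(q',\theta)$, so that
\[
x'=x-t\cos\theta,\qquad y'=y-t\sin\theta,\qquad z'=z+(x'-x)\Delta ,
\]
with $\Delta=(f(y')-f(y))/(y'-y)$. Differentiating the flow gives, at $(q,\theta)$,
\[
J_t=(\varphi_t)_*\pt=\pt+tH+\zeta\,\partial_z,\qquad\zeta=3yt^2-t^3\sin\theta .
\]
Note that $\zeta\sin^2\theta=f(y')-f(y)-f'(y)(y'-y)$.

\begin{lem}\label{kernel}
There is a complex Schwartz function $\nu$ on $\R^3$, vanishing for $|y|\ge2$, with the following properties.
\begin{enumerate}
\item[(a)] For all $q$, all $p\in\R$ and $h(y')=1,\ y',\ f(y')$,
\[
\int\nu\big(x+p(y'-y),\,y',\,z+p(f(y')-f(y))\big)\,h(y')\,dy'=0 .
\]
\item[(b)] The two integrals $\iint_{\pm(y-y')>0}\nu\big(x',y',z+(x'-x)\Delta\big)\,dx'dy'$ define the same continuous function $\Phi(q)$, and $\Phi(0)>0$.
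\end{enumerate}
\end{lem}

\begin{proof}
Let $G_c(y)=f(y)+cy$. For $|c|,|s|\le\frac1{10}$, the equation $G_c(y)=s$ has three simple roots $y_1<y_2<y_3$, all in $(-2,2)$. Take a bump function $\psi\ge0$ supported in $|s|\le\frac1{10}$, with $\psi(0)>0$. Take a nonzero bump function $\chi(c,\tau)\ge0$ supported in $|c|\le\frac1{10}$, $1\le\tau\le2$. Put
\[
\nu(x,y,z)=\iint\chi(c,\tau)\,e^{i\tau(cx+z)}\,{\rm sgn}\big(G_c'(y)\big)\,\psi\big(G_c(y)\big)\,dc\,d\tau .
\]
This is the Fourier transform in $(x,z)$ of a smooth function with compact support, so it is a Schwartz function.

On the curve in (a), the exponential is a constant times $e^{i\tau pG_c(y')}$. The substitution $s=G_c(y')$ turns the integral over $y'$ into a multiple of
\[
\int\psi(s)\,e^{i\tau ps}\sum_{i=1}^3\frac{h(y_i)}{G_c'(y_i)}\,ds .
\]
For the roots of a cubic, $\sum1/G_c'(y_i)=\sum y_i/G_c'(y_i)=0$. Since $f(y_i)=s-cy_i$, the sum vanishes for all three choices of $h$. This proves (a).

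In (b), substitute $x'=x+p(y'-y)$, so that $dx'=|y-y'|\,dp$. The difference of the two integrals is then zero by (a). At $q=0$ we obtain
\[
\Phi(0)=\int dp\iint\chi(c,\tau)\int e^{i\tau ps}m_c(s)\,ds\,dc\,d\tau,\qquad m_c(s)=\psi(s)\sum_{y_i<0}\frac{|y_i|}{G_c'(y_i)} .
\]
The function $m_c$ is continuous, piecewise smooth and compactly supported. So the inner integral is $O(p^{-2})$, uniformly in $c$ and $\tau$. By Fourier inversion,
\[
\Phi(0)=2\pi\iint\chi\,\tau^{-1}m_c(0)\,dc\,d\tau,\qquad m_c(0)=\frac{\psi(0)}{2\sqrt{1-c}}>0 .\qedhere
\]
\end{proof}

For $T\ge1$, the function $\nu_T(x,y,z)=\nu(Tx,y,Tz)$ also satisfies (a). Define a vector field on $\R^3\times S^1$ by
\[
Y_T(q,\theta)=\int_0^\infty\nu_T(q')\,J_t\,dt .
\]
Let $\Omega=\{x^2+y^2\le9,\ |z|\le200\}$. Let $\chi_0$ be a cut-off that equals $1$ near $\Omega$ and is supported inside a larger closed box $\Omega'$.

\begin{lem}\label{estimate}
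For each $M$ there is a constant $C_M$ such that, for all $T\ge1$ and all semi-basic 1-forms $\alpha$ over $\Omega'$,
\[
\Big|\int\chi_0\,d\alpha(X^0,Y_T)\,dq\,d\theta\Big|\le C_M\,T^{-M}\sup|\alpha| .
\]
\end{lem}

\begin{proof}
The form $\beta=\chi_0\alpha$ is semi-basic and has compact support. For fixed $q'$, apply Stokes' theorem to the half-cylinder $(t,\theta)\mapsto\varphi_t(q',\theta)$, $t\ge0$. It gives $\iint d\beta(X^0,J_t)\,dt\,d\theta=0$. Multiply by $\nu_T(q')$, integrate over $q'$, and use that $\varphi_t$ preserves volume. The result is $\int d\beta(X^0,Y_T)\,dq\,d\theta=0$. So the integral in the statement equals
\[
-\int(d\chi_0\wedge\alpha)(X^0,Y_T)\,dq\,d\theta .
\]
It is enough to show that $Y_T=O(T^{-M})$ over $\Omega'\setminus\Omega$, uniformly for $\sin\theta\neq0$.

For such $\theta$, the coefficients $1,t,\zeta$ of $J_t$ are linear combinations of $1,y',f(y')$. By Lemma~\ref{kernel}(a), we therefore also have $Y_T=-\int_{-\infty}^0\nu_T(q')J_t\,dt$. Outside the box $\{|x|\le1,|y|\le2,|z|\le1\}$ we have $|\nu_T(q')|\le CT^{-M}(1+|q'|)^{-M}$, for every $M$.

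If $q\notin\Omega$, at least one of the two half-trajectories from $q$ avoids this box. Indeed, if $x^2+y^2>9$, one half-line stays outside the disc of radius $3$. Otherwise $|z|>200$, and $z$ changes by at most $6\cdot26$ while the line is in the disc. Integrating over that half gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{counter}]
By Lemma~\ref{kernel}(b), there is a real bump function $\Theta$, supported in $\{|x|<1,\ 0<y<1,\ |z|<1\}$, with $\int\Theta\Phi\,dq\ne0$. Put $r_j=4^{-j}$ and
\[
\Psi_j(x,y,z)=\big(2^{-j}+r_jx,\ r_jy,\ r_j^3(z+x)\big).
\]
Then $\Psi_j^*(dz-3y^2dx)=r_j^3(dz-f'(y)dx)$. For large $j$ the sets $\Psi_j(\Omega')$ are disjoint, and they shrink to the origin. Choose $T_j\ge\max(4^j,\,jC_{j+4})$, with the constants of Lemma~\ref{estimate}. Define $\lambda$ on these sets by
\[
r_j\,\lambda\circ\Psi_j=T_j^{-j}\Theta_j,\qquad\Theta_j(x,y,z)=\Theta(T_jx,y,T_jz),
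\]
and put $\lambda=0$ elsewhere. On $\Psi_j(\Omega')$, the derivatives of order $l$ of $\mu=-\lambda/6y$ are $O(T_j^{2+4l-j})$. So $\mu$ is smooth and vanishes to infinite order at the origin.

Suppose that $F$ is a Finsler extension near the origin at unit speed. Other speeds only multiply $\lambda$ by a nonzero constant, which does not affect the argument. Write $\alpha_F=p_xdx+p_ydy+p_zdz$. Over $\Omega'$, and for large $j$, put
\[
\alpha_j=r_j^{-1}\Psi_j^*\alpha_F=(p_x+r_j^2p_z)\,dx+p_y\,dy+r_j^2p_z\,dz .
\]
These forms are uniformly bounded. As $j\to\infty$ we have, uniformly,
\[
d\alpha_j(\pt,\partial_z)\to0,\qquad d\alpha_j(\pt,H)\to\kappa(\theta):=\frac{\partial^2F}{\partial v^2}(0,e)(e',e')>0,
\]
where $e=(\cos\theta,\sin\theta,0)$.

Under $\Psi_j$, the field $r_jX$ corresponds to $X^0+T_j^{-j}\Theta_j\pt$. By Lemma~\ref{hilbert}, $d\alpha_j(X^0,\cdot)=-T_j^{-j}\Theta_j\,d\alpha_j(\pt,\cdot)$. Lemma~\ref{estimate}, with $M=j+4$, now shows that
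\[
\Lambda_j:=T_j^3\int\Theta_j\,d\alpha_j(\pt,Y_{T_j})\,dq\,d\theta
\]
satisfies $|\Lambda_j|\le C_{j+4}T_j^{-1}\sup|\alpha_j|$. Hence $\Lambda_j\to0$.

We compute the limit in a second way. We have $d\alpha_j(\pt,J_t)=tK_j$, with
\[
K_j=d\alpha_j(\pt,H)+(3yt-t^2\sin\theta)\,d\alpha_j(\pt,\partial_z),
\]
and $t\,dt\,d\theta=dx'dy'$. After rescaling $x$, $z$ and $x'$ by $T_j$,
\[
\Lambda_j=\int\Theta(q)\iint\nu\big(x',y',z+(x'-x)\Delta\big)\,K_j\,dx'dy'\,dq ,
\]
where now $t(\cos\theta,\sin\theta)=\big((x-x')/T_j,\ y-y'\big)$. On the support of the integrand, $|K_j|\le C(1+|x'|)^2$. Moreover, $K_j\to\kappa(\pm\pi/2)$ where $\pm(y-y')>0$. By dominated convergence and Lemma~\ref{kernel}(b),
\[
\Lambda_j\to\big(\kappa(\pi/2)+\kappa(-\pi/2)\big)\int\Theta\Phi\,dq\ne0 .
\]
This is a contradiction.
\end{proof}

\section{Hamiltonization by a single Lagrangian}\label{sec7}

Like the Jacobi metric, a Finsler extension belongs to one value of the energy. The extensions for different values can be assembled into one regular Lagrangian. This gives a counterpart of Chaplygin's theorem without symmetry or invariant measure, at the price of a multiplier that depends on the velocity.

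\begin{prop}\label{single}
Let $L$ be of the form (\ref{lag}) and let $\D$ have rank two. Suppose that the data are real-analytic, or that they are smooth and $A=0$. Let $V(q_0)<E_1<E_2$. Then there are a neighbourhood $U$ of $q_0$, a smooth Lagrangian $\hat L$ on $TU$ with positive-definite Hessian, and a smooth function ${\mathcal N}(q,\dot q)>0$, with the following property. Every nonholonomic trajectory in $U$ with energy in $[E_1,E_2]$ solves the Euler-Lagrange equations of $\hat L$ in the time $\tau$ given by $dt={\mathcal N}d\tau$.
\end{prop}

\begin{proof}
Take coordinates that are orthonormal for $g$ at $q_0$, and enlarge the interval slightly. The circle systems for the different energies have the same curve $e$. In the reversible case, $w^0$ depends smoothly on $E$. In the analytic case, all objects in Section~\ref{sec4} depend holomorphically on $E$ in a complex neighbourhood of the interval. The estimates there are unchanged if every supremum is also taken over $E$. In both cases we get a normalized first integral with zero average that is smooth in $(q,\theta,E)$.

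Let $p(q,\theta,E)$ be the covector from the proof of Proposition~\ref{period}, multiplied by $\sqrt{2(E-V(0))}$. At fixed $E$ we still have $i_Xd\la p,dq\ra=0$ and $\la\pt p,v\ra=0$. At $q=0$ we have $p=\sqrt{2(E-V(0))}\,e(\theta)$. So for small $q$, the map $(\theta,E)\mapsto p$ embeds an annulus in $\R^n$, and
\[
\xi=v/\la\partial_Ep,v\ra
\]
is a positive multiple of $v$. At fixed $q$ it satisfies $\la\xi,dp\ra=dE$. At $q=0$, $\xi=p$.

Let $H_0(\eta)=\frac12|\eta|^2+V(0)$ and
\[
\hat H(q,\eta)=H_0(\eta)+\chi(\eta)\big(E-H_0(p)+\la\xi-p,\eta-p\ra\big).
\]
Here $E$, $p$ and $\xi$ are evaluated at the point of the annulus nearest to $\eta$. The cut-off $\chi$ has compact support in a tube around the annulus, and equals $1$ near the part with $E\in[E_1,E_2]$. Since $\hat H(0,\cdot)=H_0$, the function $\hat H$ has positive-definite Hessian in $\eta$ for small $q$. Let $\hat L$ be its Legendre transform. From $\la\xi,dp\ra=dE$ we find that, at $\eta=p$,
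\[
\hat H=E,\qquad\partial\hat H/\partial\eta=\xi .
\]

Parametrize a trajectory of energy $E$ so that $q'=\xi$. This defines ${\mathcal N}$. As forms on $N$, at fixed $E$, we have
\[
\la p',dq\ra-\la\xi,dp\ra=0,\qquad\la\partial\hat H/\partial q,dq\ra+\la\xi,dp\ra=0 .
\]
The first equation is $i_Xd\la p,dq\ra=0$, and the second is the differential of $\hat H(q,p)=E$. Adding them gives $p'=-\partial\hat H/\partial q$. So $(q,p)$ solves Hamilton's equations for $\hat H$.
\end{proof}

\section{Examples}

\subsection{The nonholonomic particle and the Suslov problem}

The particle with constraint $\dot z=y\dot x$ appears in \cite{BM1} as a system without a geodesic extension that preserves the constrained Lagrangian. Consider more generally the constraint $\dot z=\rho(x,y,z)\dot x$ of \cite{BM2}, with any Lagrangian (\ref{lag}). At each energy $E$ it has Finsler extensions near all points of $\{V<E\}$ if the data are analytic, or if $A=0$. For arbitrary smooth data it has them near those points where $\partial\rho/\partial y\ne0$, by Proposition~\ref{contact}. Proposition~\ref{counter} shows that this last condition cannot be dropped.

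The Suslov problem describes a rigid body whose angular velocity is orthogonal to an axis fixed in the body. Its constraint is a contact structure on $SO(3)$. It therefore has local Finsler extensions for every inertia tensor, every smooth potential and every gyrostatic momentum.

\subsection{Three degrees of freedom with a first integral}

Let $\D$ have rank three. Suppose that an analytic system (\ref{lag}) has a first integral $K$ that is linear in the velocities and nonzero on each $\D_q$. The vertical component of the angular momentum of the Chaplygin ball about its contact point is an example. In $\D_q$, a common level set of $K$ and the energy is a plane section of an ellipsoid centred at the origin. Wherever this section has more than one point, we obtain a circle system, and Proposition~\ref{analytic} gives a Finsler extension on the full configuration space. For $K\neq0$ this circle system is irreversible, even if the Lagrangian is purely kinetic, and its directions do not lie in a plane.

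\subsection{A nonlinear constraint}

The Appell-Hamel constraint $\dot z=c\sqrt{\dot x^2+\dot y^2}$ is homogeneous in the velocities, so the motion given by Chetaev's rule conserves the energy. Over $\{V<E\}$, each energy level is again a circle system. For analytic data, Proposition~\ref{analytic} applies.

\section{Discussion and outlook}

For analytic nonholonomic systems with two degrees of freedom, there is no local obstruction to Hamiltonization once Finsler metrics and velocity-dependent changes of time are allowed. The same holds for smooth systems with a contact constraint. At a Martinet point there is an obstruction, and no condition on derivatives at that point can detect it.

Our results are local in the configuration space, although the metrics are defined for all directions. They make no claim about Riemannian extensions, for which the conditions of \cite{BM1,BM2} remain relevant. We have not decided which smooth irreversible systems with two or more constraints have Finsler extensions. The proofs suggest that the answer is governed by the curve $t\mapsto J_t$. Its convexity gave the division in Lemma~\ref{division}, and its inflection gave the cancellation in Lemma~\ref{kernel}. Making this precise for Engel and other rank-two distributions is a natural next step.

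\end{document}
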